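# Event-triggering is necessary and sufficient for finite-bit average consensus over lossy digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether a network can agree on the exact average of its initial states when links are directed, packets have a fixed number of bits, and the channel delays and drops packets arbitrarily. We assume only that each link preserves order and delivers infinitely many packets when infinitely many are sent. The answer depends on how broadcasts are triggered. We give an event-triggered law with four-bit packets that achieves average consensus on every weight-balanced, strongly connected digraph, over every such channel. It uses no acknowledgments, identifiers, common clock or global parameter, and each agent chooses its own minimum inter-event time. Convergence is exponential whenever delays and loss bursts are bounded, even if the bounds are unknown. We then prove that no time-triggered law achieves average consensus under the same assumptions, whatever its finite packet size, memory or computing power.

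## 1 Introduction

Nowzari and Cortés (2016) showed that agents on a weight-balanced digraph can reach average consensus by broadcasting at locally determined events, without knowing any global parameter. Their packets carry real numbers and always arrive instantly, and they leave delays and packet drops for future work. These imperfections are especially harmful on a digraph. A lost packet can shift the limit permanently, and the receiver may have no link on which to report the loss. We study whether exact averaging survives them when packets are digital, and whether event-triggering matters for the answer.

*Literature review:* Event-triggered consensus is surveyed by Nowzari et al. (2019). Berneburg and Nowzari (2019) obtain a positive minimum inter-event time on weight-balanced digraphs. Comparisons with time-triggering have mostly concerned performance, and they can favor either side (Åström and Bernhardsson, 2002; Meister et al., 2022).

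Several works treat unreliable links. Garcia et al. (2015) obtain event-triggered agreement under bounded delays and drops on undirected graphs. They recover the average when all receivers experience the same delays and drops and acknowledgments are perfect. Running sums (Hadjicostis et al., 2016) tolerate random drops on digraphs without acknowledgments, but use real-valued packets. Sukhavasi and Hassibi (2012) apply tree codes to synchronous undirected networks with independent erasures, neglecting quantization.

Other works treat digital links. Li et al. (2011) show that one bit per step suffices on reliable undirected graphs, with gains tuned to the Laplacian spectrum. On lossy digraphs, the scheme of arXiv:2504.09117 averages quantized values using acknowledgments. The scheme of arXiv:2512.24700 reaches the exact average with finite-bit packets on digraphs, given reliable links and knowledge of the diameter. It lists drops, delays and the removal of that knowledge as future work.

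We borrow the ratio of two linear iterations from Kempe et al. (2003), zooming quantizers from Brockett and Liberzon (2000), alternating bits from Bartlett et al. (1969), and synchronizers from Awerbuch (1985). Our recovery mechanism draws on token rings (Dijkstra, 1974), exponentially growing waits (Frederickson and Lynch, 1987), and the counting of duplicates, which Afek et al. (1994) use on a two-way link. Our negative result builds on covering arguments (Angluin, 1980). It places successive states of one execution around a ring, as Charron-Bost and Penet de Monterno (2024) do for bounded-memory clock synchronization.

*Statement of contributions:* We prove two results under the same channel assumptions. Theorem 5.6 shows that one event-triggered law with four-bit packets achieves exact average consensus on all weight-balanced, strongly connected digraphs. Balance can be dropped if each agent knows its weighted in-degree. The main new ingredient is a deadlock-free synchronizer for anonymous digraphs with lossy links and constant-size packets. Theorem 6.2 shows that every time-triggered law with a finite alphabet fails on some directed ring, even with a common clock, no delays and unlimited memory. For this problem, therefore, event-triggering decides whether a solution exists at all.

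## 2 Preliminaries

Let $\mathcal G=(V,E,W)$ be a strongly connected weighted digraph with $N\ge2$ vertices and no self-loops. Following Nowzari and Cortés (2016), an edge $(i,j)\in E$, of weight $w_{ij}>0$, means that $i$ receives from $j$. We call $i$ a *listener* of $j$ and write

$$\mathcal N_i=\{j:(i,j)\in E\},\qquad n_i=|\mathcal N_i|,\qquad \Delta=|E|,\qquad d_i=\sum_k w_{ki}.$$

The digraph is weight-balanced if $d_i=\sum_j w_{ij}$ for all $i$.

Let $Q_{ij}=w_{ij}/d_i$ and $M=I-Q$. Since $Q$ is irreducible and $d^TQ=d^T$, the Perron–Frobenius theorem shows that $\ker M$ is spanned by a positive vector $v$. We normalize it by $d^Tv=1$ and use the inner product $\langle y,y'\rangle=\sum_i d_iy_iy_i'/v_i$ and its norm. By Cauchy–Schwarz, $(Qy)_i^2\le v_i\sum_jQ_{ij}y_j^2/v_j$. Hence $\|Qy\|\le\|y\|$, and so

$$2\langle y,My\rangle\ge\|My\|^2,\qquad \|My\|\le2\|y\|. \tag{1}$$

The symbols $C,c$ denote positive constants that may change from line to line. They may depend on the execution, but not on time or on a running index. *Late* means after some sufficiently large time.

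## 3 Problem statement

Agent $i$ has dynamics $\dot x_i=u_i$, with $x_i\in\mathbb R$, and measures its own state. The goal is that $x_i(t)\to\bar x=\frac1N\sum_jx_j(0)$ for all $i$.

Agent $i$ has *slots* spaced $h_i>0$ apart. The periods and offsets are arbitrary and unrelated across agents. At a slot, the agent either stays silent or broadcasts one packet from a finite alphabet $\Sigma$ to all its listeners. Its inter-event times are thus at least $h_i$. A packet that arrives exactly at a slot is processed after the decisions of that slot.

Agents are anonymous and run the same deterministic law. Agent $i$ can tell its incoming links apart, and it knows their weights and $d_i$. On a weight-balanced digraph, $d_i$ is just the sum of those weights. It knows nothing else about the network or the channel.

The channel treats each link separately. It either drops a packet or delivers it after a finite delay, and delivered packets keep their order. We call the channel

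- *fair* if every link on which infinitely many packets are sent delivers infinitely many;
- *bounded* if there are $B$ and $\tau$ such that every link delivers at least one of any $B$ consecutive packets, and no delay exceeds $\tau$.

Bounded channels are fair. Independent drops with probability less than one are fair almost surely.

A law is *time-triggered* if the slots at which an agent broadcasts do not depend on its initial state or on the packets it receives. The contents of its packets may depend on both in any way.

## 4 Distributed trigger design

The design has three parts: an averaging recursion with short messages, triggers that carry a bit stream across the channel, and restarts that remove the effect of early decoding errors.

*Averaging with short messages.* Given $y(0)\in\mathbb R^N$, set $\hat y_i(-1)=0$ and $\delta_i(-1)=1$. At iteration $k\ge0$, agent $i$ takes the least integer $\nu_i(k)\ge0$ such that

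$$\delta_i(k)=2^{\nu_i(k)-1}\delta_i(k-1)\quad\text{satisfies}\quad|y_i(k)-\hat y_i(k-1)|\le\tfrac32\delta_i(k).$$

It then chooses $q_i(k)\in\{-1,0,1\}$, with a fixed rule for ties, so that $\hat y_i(k)=\hat y_i(k-1)+q_i(k)\delta_i(k)$ is within $\delta_i(k)/2$ of $y_i(k)$. A listener can reconstruct $\hat y_i$ from the pairs $(\nu_i(k),q_i(k))$. The update is

$$y(k+1)=y(k)-\tfrac18M\hat y(k). \tag{2}$$

**Proposition 4.1 (Convergence of the quantized recursion).** *Under (2), $y(k)$ converges exponentially to $(d^Ty(0))v$. Moreover, $\sum_{k=0}^K\nu_i(k)\le K+C$ for all $i$ and $K$.*

*Proof.* Let $\tilde y=y-(d^Ty(0))v$, $e=\hat y-y$ and $\zeta=M\hat y=M(\tilde y+e)$. A superscript $+$ denotes the next iterate. Since $d^TM=0$, we have $d^T\tilde y=0$ throughout. From (1) and $\|e\|\le\|\delta\|/2$ we get $2\langle\tilde y,\zeta\rangle\ge\|\zeta\|^2-\|\delta\|\|\zeta\|$. Therefore

$$\|\tilde y^+\|^2-\|\tilde y\|^2\le-\tfrac7{64}\|\zeta\|^2+\tfrac18\|\delta\|\|\zeta\|\le-\tfrac5{64}\|\zeta\|^2+\tfrac18\|\delta\|^2.$$

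If $\nu_i^+=0$, then $\delta_i^+=\delta_i/2$. Otherwise, minimality of $\nu_i^+$ gives

$$\tfrac34\delta_i^+<|y_i^+-\hat y_i|\le\tfrac12\delta_i+\tfrac18|\zeta_i|.$$

In both cases $\delta_i^+\le\frac23\delta_i+\frac16|\zeta_i|$, so $\|\delta^+\|^2\le\frac23\|\delta\|^2+\frac1{12}\|\zeta\|^2$ by convexity. The function $U=\|\tilde y\|^2+\frac12\|\delta\|^2$ thus satisfies

$$U^+-U\le-\tfrac7{192}\|\zeta\|^2-\tfrac1{24}\|\delta\|^2.$$

The matrix $M$ is injective on $\{y:d^Ty=0\}$, and $\|M\tilde y\|\le\|\zeta\|+\|\delta\|$ by (1). Hence $U\le C(\|\zeta\|^2+\|\delta\|^2)$, and $U$ decays exponentially. In particular $\delta_i$ is bounded above, and the last claim follows from $\sum_{k=0}^K\nu_i(k)=K+1+\log_2\delta_i(K)$. ∎

The agents run two copies of (2), started at $y_i(0)=x_i(0)/d_i$ and $y_i'(0)=1/d_i$. These converge to $N\bar xv$ and $Nv$, so

$$|y_i(k)/y_i'(k)-\bar x|\le Ce^{-ck}\quad\text{for all large }k. \tag{3}$$

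*Carrying a bit stream.* Agent $i$ holds a value $z_i\in\mathbb Z_3$, which it includes in every packet. It *loads* a bit by adding $1$ to $z_i$ if the bit is $0$, and $2$ if the bit is $1$. A listener decodes one bit whenever the received value differs from the previous one, taken initially as $0$. Decoding is correct as long as every value of $z_i$ reaches the listener at least once.

To pace the loads, agent $i$ proceeds in *rounds* $f_i$. Its *regular* packets carry the parity of $f_i$, and it may end a round only after seeing enough parity changes on each incoming link. Losses can hide parity changes and thereby cause deadlock. An agent that has waited too long therefore sends *recovery* packets, which carry a bit called a *tick*. Enough tick changes raise its *level* $\ell_i$, which relaxes the condition for ending a round.

A packet consists of its type, a parity or a tick, and $z_i$. There are twelve packets, so four bits suffice.

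Agent $i$ keeps the following further variables, where $j\in\mathcal N_i$:

- $a_i$, the number of slots spent in the current round;
- $f_i^0$ and $\ell_i^0$, its round and level at the last load;
- $g_{ij}$, the number of changes in the parity received from $j$, starting from parity $0$;
- $b_{ij}$, the last tick received from $j$, and $c_{ij}$, the number of changes of $b_{ij}$;
- $s_i$, the number of ticks equal to $1$ it has sent, and $r_{ij}$, the number it has received from $j$.

Initially $f_i=\ell_i=f_i^0=\ell_i^0=1$, and the other variables, including $z_i$, are $0$. At level $\ell$ the agent *watches* one neighbor $\sigma_i(\ell)$, where $\sigma_i$ runs through $\mathcal N_i$ cyclically. Let

$$G(\ell)=2^{\ell+1}-2,\qquad\text{so that}\quad G(0)=0,\quad G(\ell)=2G(\ell-1)+2.$$

The triggers are given in Table 1.

> At each of its slots, agent $i$ performs:
>
> 1. While $c_{ij}>G(\ell_i-1)$ for $j=\sigma_i(\ell_i)$, increase $\ell_i$ by one.
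> 2. If $a_i\ge\ell_i$ and $f_i<g_{ij}+\ell_i$ for all $j\in\mathcal N_i$, increase $f_i$ by one and set $a_i=0$.
> 3. If $f_i\ge f_i^0+(\ell_i^0)^2$ or $\ell_i\ge2\ell_i^0$, load the next bit and set $(f_i^0,\ell_i^0)=(f_i,\ell_i)$.
> 4. Increase $a_i$ by one.
> 5. If $a_i\le\ell_i$, broadcast a regular packet.
> 6. If $a_i>\ell_i^3$, enter recovery for this slot, with $j=\sigma_i(\ell_i)$.
>    - If $s_i\ge r_{ij}$, act as a *source*: broadcast the tick $1-b_{ij}$.
>    - If $s_i<r_{ij}$, act as a *relay*: broadcast the tick $b_{ij}$, but stay silent if $b_{ij}=1$ and $s_i+1=r_{ij}$.

**Table 1.** Triggers of the FOUR-BIT EVENT-TRIGGERED LAW.

The silence in line 6 is the central device. It ensures that a relay has always sent strictly fewer ones than it has received, so no cycle can consist of relays alone.

*Restarts and control.* The bit stream spells out six letters: an idle letter, $\#$, $\uparrow$, and the digits $-1,0,1$. They are coded by the words $1^k0$ for $0\le k\le5$, and longer words are read as idle. A listener thus recovers the letter boundaries after any correctly decoded $0$.

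Each agent keeps a queue of letters. Whenever it finishes loading a letter, it takes the next one from the queue, or the idle letter if the queue is empty. Its *message* $k$ consists of $\nu_i(k)$ letters $\uparrow$ and the digit $q_i(k)$, followed by the same data for the second copy of (2).

The computation runs in *epochs*, beginning with epoch 1:

1. On starting epoch $m$, the agent empties its queue and restarts both copies of (2) from their initial values. It enqueues an idle letter, $m$ letters $\#$, and message $0$.
2. A listener reads a maximal run of $m$ letters $\#$ as a *header* of index $m$. In epoch $m$ it uses, on each link, the complete messages between the first header of index $m$ and the next $\#$.
3. Once it has message $k$ from all of $\mathcal N_i$, the agent performs (2) and enqueues message $k+1$.
4. The agent passes from epoch $m$ to $m+1$ after loading $2^m$ bits during epoch $m$. It also passes to epoch $m'$ on reading a header of index $m'>m$.

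Finally, the agent keeps an estimate $\xi_i$, initially $x_i(0)$. On leaving an epoch it sets $\xi_i$ to its current ratio $y_i/y_i'$, if this is defined. At each slot it sets $u_i=(\xi_i-x_i)/h_i$ and holds this input until the next slot. Before the first slot, $u_i=0$.

## 5 Analysis of the FOUR-BIT EVENT-TRIGGERED LAW

Throughout this section the channel is fair. We write $\ell_{\max}$, $f_{\max}$ and $f_{\min}$ for the extremes over all agents at a given time. Let $\rho_{ij}$ be the round in which $j$ sent the last regular packet received by $i$, with $\rho_{ij}=0$ if there is none. We first show that one stalled link holds back the whole network.

**Lemma 5.1 (Bounded drift).** *For every link $(i,j)$, the following hold at all times.*

*(i) If all recovery packets that $i$ has received from $j$ were sent at levels at most $m$, then $\ell_{\max}\le m+\Delta$. In particular, $\ell_{\max}\le\ell_j+\Delta$.*

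*(ii) We have $g_{ij}\le\rho_{ij}\le f_j$ and $f_{\max}\le g_{ij}+N\ell_{\max}$. In particular, $f_{\max}\le f_{\min}+N\ell_{\max}$.*

*Proof.* (i) Consider the sequence formed by $0$ followed by the ticks that $j$ sends. We claim that the ticks sent at levels at most $m$ account for at most $G(m)$ changes in it.

Fix a level $\ell$ and let $k=\sigma_j(\ell)$. Once $s_j<r_{jk}$, line 6 preserves this inequality for the rest of the level. The ticks sent at level $\ell$ are therefore samples of $1-b_{jk}$ followed by samples of $b_{jk}$. By line 1, $b_{jk}$ has changed at most $G(\ell-1)$ times when any of these samples is taken. Allowing one more change for the first tick and one for the change of role, level $\ell$ contributes at most $G(\ell-1)+2$ changes. The claim follows by induction.

Deleting terms from a sequence cannot increase its number of changes, so the hypothesis gives $c_{ij}\le G(m)$. Agent $i$ watches $j$ at one of the levels $m+1,\dots,m+n_i$, and it cannot have left that level. Hence $\ell_i\le m+n_i$. The same argument gives $\ell_k\le\ell_{k'}+n_k$ for every edge $(k,k')$. Summing along a simple path from any agent to $i$ proves (i), because $\sum_kn_k=\Delta$.

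(ii) Each parity change seen by $i$ comes with an increase of $\rho_{ij}$, so $g_{ij}\le\rho_{ij}\le f_j$. Line 2 preserves $f_k\le g_{kk'}+\ell_k$ on every edge $(k,k')$. Sum this along a simple path from any agent to $i$, and then use the edge $(i,j)$. ∎

**Proposition 5.2 (No deadlock).** *Every $f_i(t)$ tends to infinity. Consequently, every agent loads infinitely many bits.*

*Proof.* Suppose some $f_j$ is bounded. If $j$ enters recovery at a slot, then $a_j\ge\ell_j$ held in line 2 and the round did not end. Thus $f_j\ge g_{jk}+\ell_j\ge\ell_j$ for some $k$, and $j$ sends recovery packets only at bounded levels. By Lemma 5.1, all levels and all rounds are bounded, and hence eventually constant. From some time on, every agent is in recovery at every slot and watches a fixed neighbor.

Following the watched neighbors leads to a directed cycle. For an agent $i$ on the cycle, watching $j$, line 1 shows that $c_{ij}$ is bounded. So the *input* $b_{ij}$ of this agent is eventually constant. Its role is also eventually constant, since a relay remains a relay. The cycle contains a source, because otherwise

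$$s_i<r_{ij}\le s_j$$

would hold on all its edges simultaneously.

A source sends infinitely many packets. Suppose that an agent $j$ on the cycle sends infinitely many, so that all but finitely many carry the same tick $b$. Let $i$ be the agent on the cycle that watches $j$. By fairness, the final input of $i$ is $b$, and $r_{ij}\to\infty$ if $b=1$. If $i$ is a relay, it therefore also sends infinitely many ticks $b$. It follows that every agent on the cycle sends infinitely many packets, and that the input of each source is the tick sent by the preceding source.

Take any source. If it sends $0$, its input is $1$. If it sends $1$, the next source has input $1$. In either case, some source $i$ has final input $1$. Then $r_{ij}\to\infty$, while $s_i$ is bounded because $i$ sends only zeros. This contradicts $s_i\ge r_{ij}$. The last claim follows from line 3. ∎

We say that link $(i,j)$ *misses* a round of $j$ if it delivers none of the regular packets of that round. Define the *lag* $\lambda_{ij}=\rho_{ij}-g_{ij}$. When an arrival raises $\rho_{ij}$ by $n$, it raises $g_{ij}$ by $n\bmod2$. Thus the lag never decreases, and it increases exactly when an arrival follows one or more missed rounds. By Lemma 5.1,

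$$0\le\lambda_{ij}\le N\ell_{\max}. \tag{4}$$

**Proposition 5.3 (Finitely many decoding errors).** *On every link $(i,j)$, each late value of $z_j$ is carried by some delivered packet. Hence the loaded and decoded streams agree after a finite prefix is removed from each. If the levels are bounded, only finitely many rounds are missed.*

*Proof.* Suppose first that the levels are bounded. Lemma 5.1 and Proposition 5.2 give $g_{ij}\to\infty$, so every missed round is followed by an arrival. By (4), only finitely many rounds are missed. Late loads occur at the start of a round, so each late value is held for at least one whole round and is delivered.

Otherwise all levels tend to infinity, by Lemma 5.1. Let $j$ load a bit at time $t_0$, in round $f^0$ and at level $\ell^0$. As long as $i$ has received no packet sent by $j$ at or after $t_0$, Lemma 5.1 gives

$$\ell_{\max}\le\ell^0+\Delta,\qquad f_{\max}\le f^0+N(\ell^0+\Delta). \tag{5}$$

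For large $\ell^0$, these bounds exclude both conditions in line 3. So $i$ receives the current value before $j$ loads its next bit. ∎

Note that the derivation of (5) does not require the levels to be unbounded. Let $\beta(t)$ be the total number of bits loaded by all agents up to time $t$. The next result shows that $\beta$ can serve as a common clock.

**Lemma 5.4 (Common pace).** *There is $n_0$ such that the following holds whenever $\beta(t')-\beta(t)>n_0$. Every agent loads a bit in $(t,t']$, and every late bit loaded by time $t$ has been decoded by all listeners by time $t'$.*

*Proof.* Let $L=\ell_{\max}(t)$. If either conclusion fails, then

$$\ell_{\max}(t')\le2L+\Delta,\qquad f_{\max}(t')\le f_{\max}(t)+L^2+N(2L+\Delta). \tag{6}$$

Indeed, if agent $k$ loads nothing in $(t,t']$, line 3 gives $\ell_k(t')<2L$ and $f_k(t')<f_k(t)+L^2$, and Lemma 5.1 yields (6). If a late bit loaded at $t_0\le t$ is still undecoded on some link, then that link has delivered no packet sent at or after $t_0$, by Proposition 5.3 and order preservation. In that case (5) yields (6).

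Under (6), each agent completes at most $L^2+N(3L+\Delta)$ rounds in $(t,t']$. Its level stays between $L_-=\max\{1,L-\Delta\}$ and $2L+\Delta$. Between consecutive loads in the interval, it completes at least $L_-^2$ rounds or doubles its level. Its number of loads is therefore at most

$$1+\frac{L^2+N(3L+\Delta)}{L_-^2}+\log_2\frac{2L+\Delta}{L_-}.$$

Since $L_-\ge L/(\Delta+1)$, this is bounded independently of $L$. ∎

**Proposition 5.5 (Linear progress over bounded channels).** *If the channel is bounded, then the levels are bounded and $\beta(t)\ge ct-C$.*

*Proof.* Let $h=\max_ih_i$, and suppose that the levels tend to infinity. Each late round then begins with at least $B$ regular packets. On each link, one of them arrives within time $\theta=Bh+\tau$ of the start of the round. Hence the lags are bounded by some $\Lambda$, and for late $t$,

$$g_{ij}(t+\theta)\ge f_j(t)-\Lambda,\qquad\ell_i(t)>\Lambda.$$

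An agent in round $f_{\min}(t)$ therefore meets the second condition of line 2 from time $t+\theta$ until it ends that round.

Suppose agent $i$ is in recovery at a late slot, at level $\ell$. Its current round has lasted at least $\ell^3h_i$, and all levels were at most $\ell+\Delta$ during this period. Thus $f_{\min}$ increased in every subinterval of length $\theta+(\ell+\Delta+1)h$. By Lemma 5.1, it increased by at most $N(\ell+\Delta)$ in total. Hence

$$\ell^3h_i\le\big(N(\ell+\Delta)+1\big)\big(\theta+(\ell+\Delta+1)h\big),$$

which is false for large $\ell$. So only finitely many recovery packets are sent, and the levels are bounded. This is a contradiction.

Let $\bar\ell$ bound the levels. By Proposition 5.3, levels and lags are eventually constant and no late round is missed. With $\theta'=\bar\ell h+\tau$, for late $t$ we have

$$g_{ij}(t)\le f_j(t)-\lambda_{ij}\le g_{ij}(t+\theta').$$

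At each late $t$, some agent $i$ satisfies $f_i(t)<f_j(t)-\lambda_{ij}+\ell_i$ for all $j\in\mathcal N_i$. Otherwise no agent could be the first to end a round after $t$, contrary to Proposition 5.2. This agent ends its round within time $\theta'+(\bar\ell+1)h$. Hence $\sum_if_i$ grows at least linearly, and so does each $f_i$, by Lemma 5.1. Each agent loads a bit at least once every $\bar\ell^2$ rounds, which proves the claim. ∎

We can now prove the first main result.

**Theorem 5.6 (Average consensus over every fair channel).** *Let $\mathcal G$ be strongly connected, and let it be weight-balanced or, more generally, let each agent $i$ know $d_i$. For all initial states, all periods $h_i>0$ and every fair channel, the FOUR-BIT EVENT-TRIGGERED LAW gives*

$$\lim_{t\to\infty}x_i(t)=\bar x\qquad\text{for all }i.$$

*If the channel is bounded, then $|x_i(t)-\bar x|\le Ce^{-ct}$ for all $i$ and $t\ge0$.*

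*Proof.* By Proposition 5.3, only finitely many letters are misread. Consider epochs $m$ so large that every header affected by these errors has index less than $m$. Let $t_m$ be the first time at which some agent is in an epoch of index at least $m$. It is finite by Proposition 5.2, and $t_m\to\infty$.

No header of index at least $m$ is read before $t_m$. The agent defining $t_m$ therefore enters epoch $m$ by completing its count in epoch $m-1$. The same holds for $m+1$, so Lemma 5.4 gives

$$2^m-1\le\beta(t_{m+1})-\beta(t_m)\le C2^m. \tag{7}$$

No agent leaves epoch $m$ before $t_{m+1}$. Until then, each header of index $m$ that is read is genuine and is followed by the sender's messages for that epoch.

Letters have at most six bits. By Lemma 5.4, a word of $n\ge1$ letters at the head of a queue is read by all listeners while $\beta$ grows by at most $Cn$. The header spreads along paths of fewer than $N$ edges. So all agents enter epoch $m$, and all messages $0$ are read, while $\beta$ grows by at most $Cm$ from $\beta(t_m)$.

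Once all messages up to $k$ have been read, every agent has computed message $k+1$, and any unsent part of it is at the head of its queue. By Proposition 4.1, the messages $0,\dots,K$ of all agents contain at most $C(K+1)$ letters in total. This constant does not depend on $m$, because every epoch runs the same recursion. Thus all agents complete $K$ iterations while $\beta$ grows by at most $C(m+K)$, provided $t_{m+1}$ has not been reached first.

Comparing with (7), for large $m$ every agent enters epoch $m$ and completes at least $c2^m$ iterations before $t_{m+1}$. Any further iterations in that epoch also use genuine messages. By (3), each agent leaves epoch $m$ with

$$|\xi_i-\bar x|\le Ce^{-c2^m}.$$

For $t\in[t_{m+2},t_{m+3})$, every agent has left epoch $m$, and (7) gives $\beta(t)\le C2^m$. Hence $|\xi_i(t)-\bar x|\le Ce^{-c\beta(t)}$.

The control input keeps $x_i(t)$ between the values of $\xi_i$ at the two most recent slots, and $\beta$ grows by a bounded amount over two slots. So $|x_i(t)-\bar x|\le Ce^{-c\beta(t)}$ as well. Propositions 5.2 and 5.5 complete the proof. ∎

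**Remark 5.7 (Scope of the guarantee).** The constants in the exponential bound depend on the execution, including the channel realization. No rate in $t$ can hold over all fair channels, because delays may be arbitrarily long. The law uses unbounded local counters and exact local arithmetic. Unlike the controller of Nowzari and Cortés (2016), it does not conserve $\sum_ix_i$ during the transient.

## 6 Limits of time-triggered coordination

We now show that state-dependent silence cannot be dispensed with. Fix a time-triggered law with finite alphabet $\Sigma$. We run it on directed rings with unit weights, common slots and no delays. All agents then broadcast on the same set $\mathcal T$ of slots.

If $\mathcal T$ is finite, the channel may drop every packet, and the law clearly fails. Assume that $\mathcal T$ is infinite. Fix a nonprincipal ultrafilter on $\mathcal T$ and call its members *large*. Large sets are infinite and closed under finite intersections, and cofinite sets are large. Every finite partition of a large set has exactly one large cell.

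A *history* $\eta$ is a finite list of receptions, each consisting of a slot and a symbol, in increasing order of slots. Consider an agent with initial state $\alpha$ that receives $\eta$ and nothing afterwards. It sends exactly one symbol on a large set of later slots. We call this its *dominant symbol* $\chi_\alpha(\eta)$.

The next result shows that a channel that delivers a single symbol can return an agent to the same dominant symbol forever.

**Lemma 6.1 (Locking an agent).** *For $\alpha\in\mathbb R$ and $\mu,\pi\in\Sigma$, there are sets of histories $X_\alpha(\mu,\pi)$ with the following properties.*

*(i) Let $\eta\in X_\alpha(\mu,\pi)$ and let $A$ be large. One can append to $\eta$ one or more receptions of $\mu$, at slots in $A$, to obtain $\eta'\in X_\alpha(\mu,\pi)$ with $\chi_\alpha(\eta')=\pi$.*

*(ii) For all $\alpha$ and $\mu$, every history belongs to $X_\alpha(\mu,\pi)$ for some $\pi$.*

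*Proof.* Fix $\alpha$ and $\mu$. Write $\eta'\succ_A\eta$ if $\eta'$ is obtained from $\eta$ by appending one or more receptions of $\mu$ at slots in $A$.

For each $\pi$, define a decreasing transfinite sequence of sets. Let $X_\pi^0$ contain all histories, and take intersections at limit ordinals. Let $X_\pi^{\gamma+1}$ consist of those $\eta\in X_\pi^\gamma$ such that, for every large $A$, there is $\eta'\succ_A\eta$ in $X_\pi^\gamma$ with $\chi_\alpha(\eta')=\pi$. The sequence stabilizes at a set $X_\alpha(\mu,\pi)$, which satisfies (i).

A history $\eta$ outside this set has a *$\pi$-rank*, namely the ordinal $\gamma$ with $\eta\in X_\pi^\gamma\setminus X_\pi^{\gamma+1}$. By construction, there is a large set $A_\pi(\eta)$ such that every $\eta'\succ_{A_\pi(\eta)}\eta$ with dominant symbol $\pi$ is also outside $X_\alpha(\mu,\pi)$ and has smaller $\pi$-rank.

Suppose $\eta_0$ violates (ii). For each $\pi$, keep a marked history $\eta^\pi$, initially $\eta_0$. Starting from $\eta_0$, repeatedly append a reception of $\mu$ at a later slot in $\bigcap_\pi A_\pi(\eta^\pi)$. If the new history has dominant symbol $\pi$, make it the new $\eta^\pi$. This lowers the $\pi$-rank of $\eta^\pi$. Since $\Sigma$ is finite, some mark moves infinitely often, giving an infinite decreasing sequence of ordinals. This is impossible. ∎

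**Theorem 6.2 (Impossibility under time-triggering).** *For every time-triggered law with finite alphabet $\Sigma$, there is a positive integer $p\le|\Sigma|$ with the following property. On every directed ring whose size is a multiple of $2p$, there are initial states and a fair channel without delays for which the law does not achieve average consensus.*

*Proof.* Suppose an agent has initial state $\alpha$ and a history in $X_\alpha(\mu,\pi)$, and the neighbor it listens to has dominant symbol $\mu$. We let the agent take a *turn* as follows. Let $A$ be the large set of slots, later than all those used so far, at which the neighbor sends $\mu$ if it receives nothing further. Deliver the packets chosen by Lemma 6.1(i) and drop all others. Afterwards the agent's history is still in $X_\alpha(\mu,\pi)$, and its dominant symbol is $\pi$.

*Step 1: a finite dialogue.* Consider a ring of two agents, a *head* with initial state $0$ and a *tail* with initial state $\alpha$. Let $\mu_0=\chi_\alpha(\emptyset)$. For $k=1,\dots,|\Sigma|$, carry out the following *stage* $k$, using Lemma 6.1(ii):

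- choose $\pi_k$ such that the head's history is in $X_0(\mu_{k-1},\pi_k)$, and give the head a turn;
- choose $\mu_k$ such that the tail's history is in $X_\alpha(\pi_k,\mu_k)$, and give the tail a turn.

The deliveries of each stage and the symbols $\mu_k,\pi_k$ form a finite transcript. There are only countably many transcripts, so two values $\alpha\ne\alpha'$ produce the same one. Choose $0\le k_0<k_1\le|\Sigma|$ with $\mu_{k_0}=\mu_{k_1}$, and let $p=k_1-k_0$.

*Step 2: placing the stages around a ring.* Divide a ring whose size is a multiple of $2p$ into consecutive head–tail pairs. Each tail listens to its own head, and each head listens to the tail of the preceding pair. Label the pairs $k_0+1,\dots,k_1$, repeating this pattern around the ring. Give the heads initial state $0$ and the tails initial state $\alpha$.

To a pair labeled $k$, make exactly the deliveries of stages $1,\dots,k$ of the transcript, at the same slots. Drop its other packets until the dialogue ends. These deliveries are feasible, by induction on the stage. Indeed, a head taking part in stage $k'$ listens to a pair whose label is at least $k'-1$. At that time, the tail of that pair has exactly the history of the original tail after stage $k'-1$. Likewise, each tail listens to a head with the required history.

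At the end, the head labeled $k$ has a history in $X_0(\mu_{k-1},\pi_k)$ and dominant symbol $\pi_k$. Its tail has a history in $X_\alpha(\pi_k,\mu_k)$ and dominant symbol $\mu_k$. Because $\mu_{k_1}=\mu_{k_0}$, every agent's neighbor has the dominant symbol that the agent needs for a turn.

*Step 3: two indistinguishable executions.* Give the agents turns in cyclic order forever. Each turn preserves the situation at the end of Step 2. Every link delivers infinitely many packets, so the channel is fair.

Carry out Steps 2 and 3 simultaneously for $\alpha$ and $\alpha'$, always using slots later than those already used in either execution. Single out one head. It has the same history in both executions after Step 2. At each of its turns, apply Lemma 6.1(i) to the intersection of the two large sets offered by its neighbor, and make the same deliveries in both executions.

This head has the same initial state and receives the same packets at the same times in both executions. Its trajectory is therefore the same. The two averages are $\alpha/2$ and $\alpha'/2$, so the law fails in at least one execution. ∎

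**Corollary 6.3 (Packet size).** *A time-triggered law that achieves average consensus over all fair channels, on all directed rings with at most $N$ agents, needs more than $N/2$ symbols. On the ring with $2\cdot n!$ agents, no time-triggered law with $n$ symbols succeeds, even if it is designed for that ring.*

Both statements follow from Theorem 6.2, since $2p\le2|\Sigma|$ and $p$ divides $|\Sigma|!$. By Theorem 5.6, twelve symbols suffice for an event-triggered law on all these rings.

**Remark 6.4 (Why silence helps).** One might try to replace the silent slots of Table 1 by idle packets. The channel could then remain fair while delivering only idle packets. An agent that stays silent denies it this option. For the same reason, fairness must refer to packets rather than to time. If each link is only assumed to work at infinitely many slots, then no law with a finite alphabet succeeds on all rings. This follows by treating silence as one more symbol in Theorem 6.2.

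## 7 Conclusions

We have shown that exact average consensus on weight-balanced digraphs survives arbitrary fair packet drops and order-preserving delays. It can be achieved with four-bit packets, freely chosen minimum inter-event times, no acknowledgments and no global information, and it is exponential over bounded channels. We have also shown that no time-triggered law with finite packets solves the same problem. Questions left open include the smallest alphabet that suffices, the best convergence rate under random drops, and the extension to links that reorder packets and to switching topologies.
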